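\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}\newcommand{\TT}{\mathbb T}\newcommand{\TS}{\mathbb S}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dof}{dof}
\DeclareMathOperator{\spn}{span}

\title{Angular Constraints:\\ Universality in Space and Uniqueness in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Suppose that some angles between the edges of a graph on generic points are known. Do they fix the shape of the configuration? For the plane, Dewar et al.\ have conjectured a Laman-type answer. We prove that in three dimensions, and in every higher dimension, the question is polynomial-time equivalent to Edmonds' problem of testing whether a symbolic determinant is nonzero. This holds already for the camera--landmark graphs of calibrated structure from motion. A good characterization of angle-rigidity in space would therefore imply new circuit lower bounds. We also show that the minors of spatial angle-rigidity matroids are exactly the matroids representable over $\QQ$.

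In the plane, we determine which minimal angle systems have a single complex solution. They are exactly those that can be solved by a sequence of linear systems after monomial changes of coordinates.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph whose vertices are placed at generic points of $\RR^d$. If the direction of each edge is known, then a counting condition on $G$ decides whether the shape is determined, in every dimension \cite{Whi}. Often only relative directions are available. A calibrated camera, for instance, measures the angles between its lines of sight but does not know its own orientation.

Dewar, Grasegger, Nixon, Rosen, Sims, Sitharam and Urizar \cite{DGN} model such data by an edge coloring in which all angles within a color class are fixed. They characterize minimal angle-rigidity in the plane for two colors and conjecture a characterization for any number of colors. Their motivating applications, formation control and computer-aided design, raise two further questions. Is there a similar theory in space? When is the solution unique?

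Our main result concerns the first question. Given a matrix $M$ of integer affine forms and $d\ge3$, Theorem~\ref{thm:sim} constructs in polynomial time a colored graph whose number of generic degrees of freedom in $\RR^d$ is the nullity of $M$. The graph is bipartite, and its color classes are the stars of the vertices on one side. This has three consequences.
\begin{itemize}
\item Generic angle-rigidity in $\RR^3$ is equivalent to testing a symbolic determinant for nonvanishing (Theorem~\ref{thm:equiv}). So is deciding whether a visibility pattern makes calibrated structure from motion locally well posed.
\item Any Laman-type theorem that supplies efficiently checkable certificates of flexibility would prove circuit lower bounds that are currently open (Corollary~\ref{cor:KI}).
\item Every matroid representable over $\QQ$ is a minor of a three-dimensional angle-rigidity matroid (Theorem~\ref{thm:minor}).
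\end{itemize}
The difficulty is that a symbolic matrix uses the same variable many times, while a generic framework has no parallel edges or other coincidences. We overcome it with the following observation. A bar of fixed length that makes a fixed angle with a reference edge has constant height along that edge. Two such bars in series fix the height difference between their ends and, to first order, nothing else. One reference edge can serve any number of these pairs, so its direction can appear in any number of linear equations.

For the second question, Theorem~\ref{thm:plane} describes the planar systems of $2|V|-4$ independent angles that have only one complex solution. Their equations can always be solved in linear stages.

\subsection{Earlier work on angles and bearings}

As recounted in \cite{DGN}, Eren et al.\ \cite{Eren} conjectured that independence of planar angle systems cannot be tested in polynomial time. Corollary~\ref{cor:KI} shows that the three-dimensional version of this statement is equivalent to Edmonds' problem not being in $\mathsf P$. Our reduction needs $d\ge 3$ and says nothing about the planar conjectures of \cite{Eren,DGN}.

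Some spatial models do have combinatorial characterizations. Lee-St.John and Streinu \cite{LSt} treat purely angular constraints among lines, planes and bodies. Lee-St.John and Sidman \cite{LSi} treat body-and-cad structures without point--point coincidences. Locating cameras of known orientation is governed by the theory of direction constraints \cite{OS}. For bearings measured in unknown local frames there is a matrix rank criterion \cite{MCZ}, but Huang, Jing, Zhao and Song \cite{HJZS} note that a graph-theoretic criterion is missing. Remark~\ref{rem:se3} extends our reduction to that model.

Regarding uniqueness in the plane, \cite{DGN} gives a minimally angle-rigid framework with two realizations, and \cite{HJZS} studies the case in which all angles between adjacent edges are measured.

\subsection{Related constructions in the literature}

Our way of producing straight-line motion is modeled on the Sarrus linkage, and our arithmetic is von Staudt's. Universality theorems for linkages \cite{KM} rely on specially chosen bar lengths. Here every coordinate is generic and the graph alone carries the encoding. The symbolic determinant problem is due to Edmonds \cite{Edm}, and its connection with lower bounds to Kabanets and Impagliazzo \cite{KI}.

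The planar theorem classifies half-dimensional subvarieties of a torus with self-intersection number one. Mikhalkin \cite{Mik} relates such intersection numbers to the argument map, and Nisse and Passare \cite{NP} show that this map is generically injective on generic half-dimensional linear spaces. The closest analogue we know is the classification of systems of mixed volume one by Esterov and Gusev \cite{EG}. Our use of the divisor $2K+\Delta$ parallels the criterion for a plane curve to be Cremona equivalent to a line \cite{MKM}.

\subsection{Outline}

Section~\ref{s:basic} defines angle-rigidity in $\RR^d$ and shows how camera graphs simulate bodies. Section~\ref{s:moves} builds extension moves that impose prescribed linear conditions. Section~\ref{s:univ} uses them to prove the main results. Section~\ref{s:plane}, which is independent of the others, treats the plane.

\section{Basic definitions}\label{s:basic}

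Throughout Sections~\ref{s:basic}--\ref{s:univ} the dimension $d\ge3$ is fixed, and graphs have at least $d+1$ vertices.

\subsection{Angle-rigidity}

An \emph{angle index set} $A$ of $G=(V,E)$ is a set of pairs of distinct edges. Orient the edges arbitrarily. For $p:V\to\RR^d$, let $\theta_A(p)$ list the angles between the corresponding pairs of edge vectors. We always take $p$ to be \emph{generic}, meaning that its coordinates are algebraically independent over $\QQ$.

The derivative of the angle between edge vectors $a$ and $b$ is a nonzero multiple of
\[
|b|^2\bigl(|a|^2b-(a\cdot b)a\bigr)\cdot\dot a+|a|^2\bigl(|b|^2a-(a\cdot b)b\bigr)\cdot\dot b .
\]
These linear forms are the rows of an $|A|\times d|V|$ matrix $R_A(p)$, whose entries are integer polynomials of degree five in $p$. Its row matroid is the \emph{angle-rigidity matroid} of $(G,A)$. The elements $u:V\to\RR^d$ of its kernel are the \emph{flexes}.

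An \emph{infinitesimal similarity} is a vector field
\[
S(z)=\tau+\sigma z+\Omega z,\qquad \tau\in\RR^d,\quad\sigma\in\RR,\quad\Omega^{T}=-\Omega .
\]
The flexes $u_v=S(p_v)$ are \emph{trivial}. They form a space of dimension $\binom{d+1}2+1$.

\begin{definition}
Let $\dof(G,A)$ be the dimension of the space of flexes modulo trivial flexes. We call $(G,A)$ \emph{angle-rigid} in $\RR^d$ if $\dof(G,A)=0$.
\end{definition}

This does not depend on the generic $p$. By the constant rank argument of Asimow and Roth \cite{AR}, it is equivalent to requiring that every $q$ near $p$ with $\theta_A(q)=\theta_A(p)$ is similar to $p$.

For an edge-colored graph, $A$ consists of all pairs of edges of equal color. A \emph{camera graph} is a bipartite graph, with vertices called \emph{cameras} and \emph{landmarks}, in which each edge is colored by its camera.

\begin{lemma}\label{lem:omega}
Suppose the edge vectors of a color class span $\RR^d$. Then $u$ preserves the angles of that class to first order if and only if there is a skew-symmetric matrix $\Omega$ with
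\begin{equation}\label{eq:omega}
u_v-u_w-\Omega(p_v-p_w)\in\RR\,(p_v-p_w)
\end{equation}
for every edge $vw$ of the class. This $\Omega$ is unique.
\end{lemma}

\begin{proof}
Let $n_e$ be the unit vector along $e$ and $\dot n_e$ its derivative along $u$. Condition \eqref{eq:omega} says that $\dot n_e=\Omega n_e$, which gives uniqueness. The angles are preserved exactly when $\dot n_e\cdot n_f+n_e\cdot\dot n_f=0$ for all $e,f$ in the class, the case $e=f$ being automatic. This clearly holds if $\Omega$ exists. Conversely, define $\Omega$ by $\Omega n_f=\dot n_f$ on a basis chosen among the $n_f$. Then $\Omega$ is skew-symmetric, and each $\dot n_e-\Omega n_e$ is orthogonal to that basis.
\end{proof}

We write $\Omega_c$ for the matrix belonging to a camera $c$.

\subsection{Bodies and assemblies}

\begin{lemma}\label{lem:body}
A complete bipartite camera graph with at least two cameras and at least $\binom{d+2}{2}$ landmarks is angle-rigid.
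\end{lemma}

\begin{proof}
An infinitesimal similarity is determined by its values on the landmarks, so it suffices to treat two cameras $a,b$. Put $\beta=p_b-p_a$. After subtracting a trivial flex, we may assume that $u_a=0$, $\Omega_a=0$ and $u_b\perp\beta$. For a landmark $v$ put $y=p_v-p_b$. By \eqref{eq:omega},
\begin{equation}\label{eq:two}
u_v\in\RR(y+\beta),\qquad u_v-u_b-\Omega_by\in\RR y .
\end{equation}
Hence $(u_b+\Omega_by)\wedge y\wedge\beta=0$. No nonzero real polynomial of degree at most two vanishes at $\binom{d+2}2$ generic points, so this identity holds for all $y\in\RR^d$.

Its linear part is $u_b\wedge y\wedge\beta=0$. Since $d\ge3$, this gives $u_b\in\RR\beta$, and so $u_b=0$. Its quadratic part is $\Omega_by\wedge y\wedge\beta=0$. Replacing $y$ by $y+\beta$ and subtracting gives $\Omega_b\beta\wedge y\wedge\beta=0$. Thus $\Omega_b\beta\in\RR\beta$, and $\Omega_b\beta=0$ by skew-symmetry. For $y\notin\RR\beta$, the vector $\Omega_by$ now lies in $\spn(y,\beta)$ and is orthogonal to both $y$ and $\beta$. Therefore $\Omega_b=0$, and \eqref{eq:two} gives $u_v=0$ for every landmark.
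\end{proof}

\begin{definition}
An \emph{assembly} consists of finitely many \emph{joints}, each a \emph{pin} or a \emph{camera}, and finitely many \emph{bodies}, each containing some of the joints. One body $B_0$ is the \emph{ground}.

Its camera graph is formed as follows. Regard the pins as landmarks, and give each body two private cameras and $\binom{d+2}2$ private landmarks. Join a camera to a landmark whenever some body contains both.

A \emph{motion} assigns a vector $u_j$ to each joint and an infinitesimal similarity $S_B=(\tau_B,\sigma_B,\Omega_B)$ to each body, such that
\begin{enumerate}
\item $S_{B_0}=0$;
\item $u_j=S_B(p_j)$ whenever $j\in B$;
\item $\Omega_B=\Omega_{B'}$ whenever $B$ and $B'$ share a camera.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:assembly}
The motions of an assembly correspond linearly and bijectively to the flexes of its camera graph that vanish on the ground. In particular, the dimension of the space of motions is the number of degrees of freedom of the graph.
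\end{proposition}

\begin{proof}
By Lemma~\ref{lem:body}, a flex agrees on each body $B$ with a unique infinitesimal similarity $S_B$. If $c$ is a camera of $B$, then both $\Omega_c$ and $\Omega_B$ satisfy \eqref{eq:omega} for the edges at $c$ within $B$. So they are equal, which gives condition 3.

Conversely, a motion defines a velocity at every vertex. At a camera $c$, condition \eqref{eq:omega} holds with the common matrix $\Omega_B$ of the bodies containing $c$. So these velocities form a flex. Finally, each flex differs by a unique trivial flex from one that vanishes on the ground.
\end{proof}

\section{Extension moves for assemblies}\label{s:moves}

An \emph{extension} adds new joints and new bodies. New bodies may contain old joints, and new joints may be placed in old bodies. We say that an extension \emph{imposes} a condition if restriction is a bijection from the motions of the new assembly to those motions of the old assembly that satisfy the condition. Such an extension creates no degrees of freedom of its own. The size of each extension in this section depends only on $d$.

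A \emph{hinge} $h$ is a set of $d-1$ pins. Let $\Pi_h$ be the two-dimensional linear space orthogonal to their affine span. Let $J_h$ be a quarter turn on $\Pi_h$, extended by zero on $\Pi_h^\perp$.

Suppose that an infinitesimal similarity vanishes on $h$. Since $d-1\ge2$, there is a nonzero difference $y$ of two points of $h$, and $0=y\cdot(\sigma y+\Omega y)=\sigma|y|^2$. So $\sigma=0$, and $\Omega$ vanishes on $\Pi_h^\perp$. The infinitesimal similarities vanishing on $h$ are therefore the multiples of
\[
\rho_h(z)=J_h(z-p_g),\qquad g\in h .
\]

\begin{lemma}\label{lem:chain}
For distinct bodies $B,B'$, there is an extension imposing $\Omega_B=\Omega_{B'}$, and there is an extension imposing $\sigma_B=\sigma_{B'}$.
\end{lemma}

\begin{proof}
In both cases we insert new bodies to form a chain $B=C_0,C_1,\dots,C_r=B'$.

For the first condition take $r=d+1$, and let $C_{i-1}$ and $C_i$ share a new camera $c_i$. This says exactly that $S_{C_i}-S_{C_{i-1}}$ is a multiple of the field $z\mapsto z-p_{c_i}$. The points $p_{c_i}$ are affinely independent, so these $d+1$ fields form a basis of the space $\{\Omega=0\}$. Hence a motion extends to the chain if and only if $S_{B'}-S_B$ lies in this space, and it then extends uniquely.

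For the second condition take $r=\binom{d+1}2$, and let $C_{i-1}$ and $C_i$ share a hinge $h_i$ of new pins. It suffices to show that $\rho_{h_1},\dots,\rho_{h_r}$ form a basis of the $r$-dimensional space $\{\sigma=0\}$. As $h$ ranges over all positions, the matrices $J_h$ span the skew-symmetric matrices. Translating $h$ changes $\rho_h$ by an arbitrary constant vector in $\Pi_h$. So the fields $\rho_h$ span $\{\sigma=0\}$, and some $r$ of them form a basis. Up to a scalar, $J_h$ is the Hodge dual of the wedge product of $d-2$ differences of points of $h$. Being a basis is thus the nonvanishing of a nonzero integer polynomial in the positions, and it holds for generic positions.
\end{proof}

The next move is the key step. The plane in its conclusion depends only on the hinge, and the same hinge can be used repeatedly.

\begin{lemma}\label{lem:planelink}
Let $h$ be a hinge contained in the ground, and let $v,v'$ be distinct pins outside $h$. There is an extension imposing $u_v-u_{v'}\in\Pi_h$.
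\end{lemma}

\begin{proof}
Add a pin $w$, a body $D$ containing $v,w$, and a body $D'$ containing $v',w$. Add two more bodies $H,H'$, each containing the pins of $h$. Using Lemma~\ref{lem:chain}, impose
\[
\Omega_D=\Omega_H,\qquad\Omega_{D'}=\Omega_{H'},\qquad\sigma_D=\sigma_{B_0},\qquad\sigma_{D'}=\sigma_{B_0}.
\]
Fix a motion of the old assembly. The conditions at $h$ say that $S_H=t\rho_h$ and $S_{H'}=t'\rho_h$ for some $t,t'\in\RR$. The four imposed conditions and the conditions at $v,v'$ then say that
\[
S_D(z)=u_v+tJ_h(z-p_v),\qquad S_{D'}(z)=u_{v'}+t'J_h(z-p_{v'}).
\]
The only remaining condition is the one at $w$, namely
\[
u_v-u_{v'}=t'J_h(p_w-p_{v'})-tJ_h(p_w-p_v).
\]
By genericity, $p_w-p_v$ and $p_w-p_{v'}$ are independent modulo $\Pi_h^\perp$. Their images under $J_h$ are therefore a basis of $\Pi_h$. So $t,t'$ exist if and only if $u_v-u_{v'}\in\Pi_h$, and they are then unique.
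\end{proof}

A \emph{reference} is a set of $d$ pins of the ground. Its \emph{normal} is a nonzero vector orthogonal to their affine span.

\begin{lemma}\label{lem:slider}
Let $\nu_1,\dots,\nu_s$ be linearly independent normals of references, where $s\ge1$. Let $v,v'$ be distinct pins outside these references. There is an extension imposing $u_v-u_{v'}\in\spn(\nu_1,\dots,\nu_s)$.
\end{lemma}

\begin{proof}
First let $s=1$, with reference $\{g_1,\dots,g_d\}$. Apply Lemma~\ref{lem:planelink} to both $h=\{g_1,\dots,g_{d-1}\}$ and $h'=\{g_2,\dots,g_d\}$. These hinges share $g_2$, so $\Pi_h^\perp+\Pi_{h'}^\perp=\nu_1^\perp$. Hence $\Pi_h\cap\Pi_{h'}=\RR\nu_1$.

In general, insert new pins to form a path $v=v_0,v_1,\dots,v_s=v'$, and impose $u_{v_{i-1}}-u_{v_i}\in\RR\nu_i$ for each $i$. Independence of the $\nu_i$ makes the intermediate velocities unique.
\end{proof}

\section{Universality of angle-rigidity in space}\label{s:univ}

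\subsection{Simulating a symbolic matrix}

Fix $m\ge0$. Start with a ground containing a pin $o$ and $d+m+1$ disjoint references that avoid $o$. Call their normals $\nu_1,\dots,\nu_d$ and $\eta_0,\dots,\eta_m$. Write $\eta_k=\sum_i\lambda_{ki}\nu_i$. By genericity all $\lambda_{ki}$ are nonzero. Put
\[
e_1=\lambda_{01}\nu_1,\qquad e_2=-\lambda_{02}\nu_2,\qquad
\xi_k=\frac{\lambda_{k2}\lambda_{01}}{\lambda_{k1}\lambda_{02}} .
\]
Then $\xi_0=1$, and
\begin{equation}\label{eq:dir}
\spn(e_1,e_2)\cap\spn(\eta_k,\nu_3,\dots,\nu_d)=\RR(e_1-\xi_ke_2).
\end{equation}
The $\xi_k$ do not depend on the scaling of the normals, and they are rational functions of $p$ over $\QQ$. For $k\ge1$, moving the reference of $\eta_k$ varies $\xi_k$ and leaves the others fixed. So the map $p\mapsto(\xi_1,\dots,\xi_m)$ is dominant, and $\xi_1,\dots,\xi_m$ are algebraically independent over $\QQ$.

To add a \emph{node} is to add a pin $v$ and impose $u_v-u_o\in\spn(\nu_1,\nu_2)$. Its velocity $u_v=a_ve_1+b_ve_2$ contributes two free parameters to the space of motions. We also count $o$ as a node, with $a_o=b_o=0$. By Lemma~\ref{lem:slider} and \eqref{eq:dir}, we can impose any one of the equations
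\begin{equation}\label{eq:three}
a_v=a_w,\qquad b_v=b_w,\qquad\xi_ka_v+b_v=\xi_ka_w+b_w
\end{equation}
between distinct nodes $v,w$. A \emph{register} is a node on which $b_v=b_o$ has been imposed, and its \emph{value} is $a_v$. The node $o$ serves as a register of value zero.

\begin{lemma}\label{lem:arith}
Suppose there are registers with values $y_1,\dots,y_n$. Let $\ell=\sum_{j=1}^n\sum_{k=0}^m c_{jk}\xi_ky_j$, with integers $c_{jk}$ given in binary. In polynomial time we can construct an extension that imposes no condition and contains a new register of value $\ell$.
\end{lemma}

\begin{proof}
Let $r,r'$ be registers, possibly equal, with values $y,y'$. Add nodes $v,w$ and a register $z$, and use \eqref{eq:three} to impose
\[
a_v=a_o,\quad \xi_ka_v+b_v=\xi_ka_r+b_r,\quad a_w=a_{r'},\quad b_w=b_v,\quad a_z+b_z=a_w+b_w .
\]
For all $y,y'$ these equations have the unique solution
\[
(a_v,b_v)=(0,\xi_ky),\qquad(a_w,b_w)=(y',\xi_ky),\qquad a_z=y'+\xi_ky .
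\]
So we can add values, double them, and multiply them by $\xi_k$. Repeated doubling produces any form with nonnegative coefficients in polynomially many steps.

In general write $\ell=\ell^+-\ell^-$, where $\ell^\pm$ have nonnegative coefficients. Add a register with free value $t$, construct registers with values $\ell^+$ and $t+\ell^-$, and impose that these two values are equal.
\end{proof}

\begin{theorem}\label{thm:sim}
Fix $d\ge3$. Given integer $s\times n$ matrices $M_0,\dots,M_m$, one can construct in polynomial time a camera graph whose number of degrees of freedom in $\RR^d$ is
\[
n-\rank_{\QQ(x_1,\dots,x_m)}\,(M_0+x_1M_1+\dots+x_mM_m).
\]
\end{theorem}

\begin{proof}
Add $n$ registers to the ground described above. Their values $y=(y_1,\dots,y_n)$ identify the space of motions with $\RR^n$. Put $M(\xi)=\sum_{k=0}^m\xi_kM_k$. For each entry of $M(\xi)y$, use Lemma~\ref{lem:arith} to construct a register $z$ with that value, and impose $a_z=a_o$. The space of motions is now isomorphic to $\ker M(\xi)$. Since $\xi_1,\dots,\xi_m$ are algebraically independent, $M(\xi)$ has the same rank as the symbolic matrix.

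The assembly is specified without using the values of $p$, and it has polynomial size. So does its camera graph, and Proposition~\ref{prop:assembly} completes the proof.
\end{proof}

\subsection{Complexity}

\emph{Edmonds' problem} asks, for square integer matrices $M_0,\dots,M_m$, whether $\det(M_0+\sum_k x_kM_k)$ is a nonzero polynomial. Random substitution solves it in randomized polynomial time. No deterministic polynomial-time algorithm is known, and its complement is not known to be in $\mathsf{NP}$.

\begin{theorem}\label{thm:equiv}
For each fixed $d\ge3$, the following are equivalent under polynomial-time many-one reductions:
\begin{enumerate}
\item Edmonds' problem;
\item deciding whether a camera graph is angle-rigid in $\RR^d$;
\item deciding whether an edge-colored graph is angle-rigid in $\RR^d$;
\item deciding whether a graph with an angle index set is angle-rigid in $\RR^d$.
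\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:sim} reduces 1 to 2. Problem 2 is a special case of 3, which is a special case of 4.

Problem 4 asks whether $\rank R_A\ge r$ for $r=d|V|-\binom{d+1}2-1$, where the coordinates of $p$ are treated as variables. Let $U$ and $W$ be matrices of new variables, of sizes $r\times|A|$ and $d|V|\times r$. The rank condition is equivalent to $\det(UR_AW)\ne0$. The entries of $UR_AW$ have degree at most seven and can be expanded in polynomial time.

We now apply the standard linearization. If entry $(i,j)$ contains a term $gh$, where $g$ is a variable and $h$ has positive degree, use
\[
\det(Q+gh\,\mathbf e_i\mathbf e_j^T)=\det\begin{pmatrix}Q&g\,\mathbf e_i\\-h\,\mathbf e_j^T&1\end{pmatrix},
\]
where $\mathbf e_i$ denotes a standard basis vector. After at most six such steps per original term, all entries are affine.
\end{proof}

Kabanets and Impagliazzo \cite{KI} proved that if identical vanishing of symbolic determinants can be recognized in $\mathsf{NP}$, then either $\mathsf{NEXP}\not\subseteq\mathsf{P/poly}$ or the permanent has no polynomial-size arithmetic formulas over $\mathbb Z$.

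\begin{corollary}\label{cor:KI}
Fix $d\ge3$.
\begin{enumerate}
\item Generic independence of angles in $\RR^d$ can be tested in deterministic polynomial time if and only if Edmonds' problem is in $\mathsf P$.
\item If the camera graphs that are not angle-rigid in $\RR^d$ can be recognized in $\mathsf{NP}$, then $\mathsf{NEXP}\not\subseteq\mathsf{P/poly}$ or the permanent has no polynomial-size arithmetic formulas over $\mathbb Z$.
\end{enumerate}
\end{corollary}

\begin{proof}
An independence test computes the rank greedily, and so decides angle-rigidity. Conversely, the reduction above with $r=|A|$ tests independence. Both statements now follow from Theorem~\ref{thm:equiv} and the result just quoted.
\end{proof}

A subgraph violating a count, or a cover attaining the minimum in an efficiently evaluable rank formula, is the kind of certificate that part 2 concerns.

\begin{remark}\label{rem:se3}
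In a bearing network in $SE(3)$ \cite{MCZ}, every agent $w$ has a position and an attitude, and an arc $(w,v)$ fixes the direction to $v$ in the frame of $w$. The infinitesimal constraint is \eqref{eq:omega}, with $\Omega$ the angular velocity of $w$. In the graph of Theorem~\ref{thm:sim}, direct the edges from cameras to landmarks, and let each landmark observe all other vertices of one body containing it. By Lemma~\ref{lem:omega}, the new arcs give the landmark the angular velocity of that body and impose nothing else. So Edmonds' problem also reduces to generic infinitesimal bearing rigidity in $SE(3)$.
\end{remark}

\subsection{Minors of the angle-rigidity matroid}

\begin{theorem}\label{thm:minor}
Fix $d\ge3$. A matroid is a minor of an angle-rigidity matroid in $\RR^d$ if and only if it is representable over $\QQ$. Every such minor occurs for a camera graph.
\end{theorem}

\begin{proof}
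Evaluating $R_A$ at an integer point where none of its nonzero subdeterminants vanishes represents its matroid over $\QQ$. Representability passes to minors.

Conversely, let a matroid be represented by integer linear forms $\ell_1,\dots,\ell_s$ in $y_1,\dots,y_n$. By Lemma~\ref{lem:arith} with $m=0$, there is an assembly whose motions are parametrized by $y\in\RR^n$ and which has new registers $z_i$ of value $\ell_i(y)$. Let $A_0$ be the angle index set of its camera graph. Choose a private camera $c$ and a private landmark $g$ of the ground. Add the edges $cz_i$, and let $\alpha_i$ be the angle $\{cz_i,cg\}$.

In the matroid of the enlarged camera graph, contract $A_0$ and delete all remaining angles except the $\alpha_i$. This minor is represented by the differentials of the $\alpha_i$ restricted to $\ker R_{A_0}(p)$. They vanish on trivial flexes, so we may restrict them further to motions. There the differential of $\alpha_i$ is $(\gamma_i\cdot e_1)\,\ell_i(y)$, where $\gamma_i\ne0$ is the gradient of the angle with respect to $p_{z_i}$. The direction of $\gamma_i$ is rational in $p_c,p_g,p_{z_i}$, and the direction of $e_1$ is generic over these coordinates. Hence $\gamma_i\cdot e_1\ne0$, and the minor is the given matroid.
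\end{proof}

\section{Uniquely solvable angle systems in the plane}\label{s:plane}

We use the algebraic model of \cite[Section 5]{DGN}. Each vertex has coordinates $(x_v,y_v)\in\CC^2$, and real points are those with $y_v=\overline{x_v}$. We remove orientation-preserving similarities by placing two vertices at $(0,0)$ and $(1,1)$. For an angle index set $A$, define
\[
\mu(x)=\Bigl(\frac{x_a-x_b}{x_v-x_w}\Bigr)_{\{ab,vw\}\in A}\in(\CC^*)^A,\qquad\alpha(x,y)=\mu(x)/\mu(y),
\]
wherever all edge differences are nonzero. At a real point the coordinates of $\alpha$ are $e^{2\mathrm i\theta}$, where $\theta$ runs over the signed angles.

Let $|V|\ge3$. Call $A$ \emph{minimal} if $|A|=2|V|-4$ and $\alpha$ is dominant. The degree of $\alpha$ is then the \emph{realization number} of $A$. Let $Z_A$ be the closure of the image of $\mu$ in $(\CC^*)^A$. The fibers of $\mu$ are cut out by linear equations, and they are generically finite when $A$ is minimal. So $\mu$ is birational onto $Z_A$, and $\dim Z_A=|A|/2$.

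\begin{definition}\label{def:step}
Let $Z$ be an irreducible closed subvariety of an algebraic torus $\TT$, with $\dim\TT=2\dim Z$. We call $Z$ \emph{stepwise linear} if $\TT$ is trivial, or if there are a subtorus $\TS$ of dimension $2j>0$ and characters $\chi=(\chi_1,\dots,\chi_{2j})$ of $\TT$ such that:
\begin{enumerate}
\item $\chi$ restricts to an isomorphism $\TS\to(\CC^*)^{2j}$;
\item $\chi$ maps the general nonempty fiber of $Z\to\TT/\TS$ onto the intersection of $(\CC^*)^{2j}$ with an affine subspace of dimension $j$;
\item the closure $Z'$ of the image of $Z$ in $\TT/\TS$ is stepwise linear.
\end{enumerate}
\end{definition}

For a real framework, each $\chi_i$ is a monomial in the edge vectors whose argument is known modulo $\pi$. Once the image in $Z'$ has been found, condition 2 gives a real linear system for the signed moduli of the $\chi_i$.

\begin{theorem}\label{thm:plane}
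A minimal angle index set $A$ has realization number one if and only if $Z_A$ is stepwise linear.
\end{theorem}

In this case the signed angles determine every generic real realization up to similarity. We do not prove that uniqueness among real realizations forces uniqueness over $\CC$, and we do not give an efficient test for stepwise linearity.

\begin{example}
Take vertices $o,a_1,a_2,a_3,c_1,c_2$ and the eight angles $\{oa_1,oa_2\}$, $\{oa_1,oa_3\}$ and $\{c_ia_k,c_io\}$. With $x_o=0$, put
\[
w_{0k}=-1/x_{a_k},\qquad w_{ik}=1/x_{c_i}-1/x_{a_k}\quad(i=1,2).
\]
The coordinates of $\mu$ are $w_{02}/w_{01}$, $w_{03}/w_{01}$ and $w_{ik}/w_{0k}$. So the eight ratios of the other $w$'s to $w_{01}$ form a basis of characters. The nine $w$'s are the edge vectors of a copy of $K_{3,3}$, so $Z_A$ is linear in this basis. Since $K_{3,3}$ is a Laman graph, its slopes are independent \cite{Whi}. Thus $A$ is minimal and has realization number one. The inversion used here is a planar form of the camera--point duality of \cite{CW}.
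\end{example}

\subsection{Reduction to a minimal subtorus}

We prove the theorem for any $Z\subset\TT$ as in Definition~\ref{def:step} for which the \emph{quotient map} $Z\times Z\to\TT$, $(z,z')\mapsto z/z'$, is dominant. Write $\delta(Z)$ for its degree. Then $\delta(Z_A)$ is the realization number of $A$.

Let $\TS$ be a subtorus, and let $j(\TS)$ be the dimension of the general nonempty fiber of $Z\to\TT/\TS$. For a general pair of fibers $F_1,F_2$, the quotient map is generically finite on every component of $F_1\times F_2$, and it sends this product into one coset of $\TS$. Hence $\dim\TS\ge2j(\TS)$. Call $\TS$ \emph{tight} if equality holds. In that case each component of $F_1\times F_2$ dominates the coset, and counting preimages in two stages gives
\begin{equation}\label{eq:mult}
\delta(Z)=\delta(Z')\cdot\deg(F_1\times F_2\to\text{coset}).
\end{equation}

If $Z$ is stepwise linear, the last degree counts the solutions of a linear system with finitely many solutions, so it equals one. By induction $\delta(Z)=1$. This proves one direction.

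Now suppose that $\delta(Z)=1$ and $\TT$ is nontrivial. Since $\TT$ itself is tight, we can choose a minimal nontrivial tight subtorus $\TS$, of dimension $2j$. By \eqref{eq:mult} and induction, $Z'$ is stepwise linear. Moreover, the general fiber is irreducible, and the quotient map of a general pair of fibers is birational onto a coset. It remains to find $\chi$.

We translate fibers into $\TS$. A \emph{very general} fiber is one over a point outside a suitable countable union of proper closed subsets of $Z'$. There are only countably many subtori, so minimality gives the following property of a very general fiber $F$.
\begin{quote}
(P) If $1\ne\TS'\subsetneq\TS$ is a subtorus and the general nonempty fiber of $F\to\TS/\TS'$ has dimension $j'$, then $\dim\TS'>2j'$.
\end{quote}
Apply this to the identity component of the kernel of $r$ multiplicatively independent characters of $\TS$, where $0<r<2j$. If these characters have transcendence degree $i$ on $F$, then $2j-r>2(j-i)$, that is,
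\begin{equation}\label{eq:P}
r<2i .
\end{equation}

For each irreducible fiber $F$, choose a smooth projective variety $W$ and a reduced simple normal crossing divisor $\Delta$ with a proper birational morphism $W\setminus\Delta\to F$. Call $F$ \emph{good} if it satisfies (P) and $2K_W+\Delta$ is not pseudo-effective.

\begin{lemma}\label{lem:good}
In a very general pair of fibers $F_1,F_2$, at least one is good.
\end{lemma}

\begin{proof}
Let $(W_i,\Delta_i)$ be the chosen models. Put $Y=W_1\times W_2$ and $\Theta=\Delta_1\times W_2+W_1\times\Delta_2$. Write $\TS=\CC^*\times\TS_0$. Inverting the quotient map gives a birational map $\psi:\PP^1\times\TS_0\dashrightarrow Y$. Its indeterminacy locus has codimension at least two, so $\psi$ is a morphism on $\PP^1\times U$ for a dense open $U\subseteq\TS_0$.

Let $D$ be the reduced preimage of $\Theta$. A general curve $C=\PP^1\times\{s\}$ meets $D$ transversally, say in $r$ points. Logarithmic forms pull back to logarithmic forms, so $K_{\PP^1\times U}+D-\psi^*(K_Y+\Theta)$ is effective. Hence
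\[
(K_Y+\Theta)\cdot\psi_*C\le r-2 .
\]
The $r$ points include $0$ and $\infty$, where the quotient leaves $\TS$. At each of the other $r-2$ points the quotient has a limit in $\TS$. If one factor had a limit in $\TS$ there, so would the other, and by properness neither would meet its boundary. So both factors meet their boundaries at these points, and
\[
\Theta\cdot\psi_*C\ge2(r-2)+2 .
\]
It follows that $(2K_Y+\Theta)\cdot\psi_*C\le-2$. The curves $\psi(C)$ cover a dense subset of $Y$, so $2K_Y+\Theta$ is not pseudo-effective. Therefore one of the divisors $2K_{W_i}+\Delta_i$ is not pseudo-effective.
\end{proof}

\subsection{The structure of a good fiber}

We need two results from birational geometry.

\begin{theorem}[{\cite[Corollary 1.3.3]{BCHM}}]\label{thm:bchm}
Let $(W,\Gamma)$ be a projective $\QQ$-factorial klt pair with $K_W+\Gamma$ not pseudo-effective. Then there is a birational map, extracting no divisors, to a projective $\QQ$-factorial klt pair $(W',\Gamma')$ with a Mori fiber space structure $W'\to B$. Here $\Gamma'$ is the pushforward of $\Gamma$, $\dim B<\dim W'$, the fibers are connected, the relative Picard number is one, and $-(K_{W'}+\Gamma')$ is relatively ample.
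\end{theorem}

\begin{theorem}[{special case of \cite[Theorem 1.2 and Corollary 1.3]{BMSZ}}]\label{thm:bmsz}
Let $(P,\sum c_aD_a)$ be a projective log canonical pair with $-(K_P+\sum c_aD_a)$ nef. Suppose that $c_a\ge0$ and that the $D_a$ are nonzero effective $\QQ$-Cartier Weil divisors, all numerically proportional. Then $\sum c_a\le\dim P+1$. If $\sum c_a>\dim P$, then $P$ is toric.
\end{theorem}

\begin{lemma}\label{lem:toric}
A good fiber $F$ is birational to a projective $\QQ$-factorial toric variety $W'$ of Picard number one with the following property. There are distinct prime divisors $D_1,\dots,D_{2j+1}$ on $W'$ such that $-(K_{W'}+\frac12\sum D_a)$ is ample and every character of $\TS$ is invertible outside $\bigcup D_a$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:bchm} to $(W,\frac12\Delta)$, obtaining $(W',\frac12\Delta')\to B$. No divisors are extracted, so the characters are invertible outside $\Delta'$. Let $P$ be a general fiber of $W'\to B$, of dimension $i\ge1$. Let $D_1,\dots,D_N$ be the components of $\Delta'$ that dominate $B$. Some character is nonconstant on $P$, so $N\ge1$.

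The pair $(P,\frac12\sum D_a|_P)$ is klt. Each $D_a|_P$ is numerically a positive multiple of the ample divisor $H=-(K_P+\frac12\sum D_a|_P)$. Add a general member of $|kH|$ with coefficient $1/k$, for $k$ large and divisible. Theorem~\ref{thm:bmsz} gives $N/2+1/k\le i+1$, so $N\le2i+1$.

Taking orders along $D_1,\dots,D_N$ maps the character lattice of $\TS$ to $\mathbb Z^N$. The image has rank at most $N-1$, because a principal divisor on $P$ has degree zero. Characters in the kernel are constant on $P$. The kernel thus defines a subtorus $\TS'$ with $\dim\TS'\le N-1\le2i$, and the general fiber of $F\to\TS/\TS'$ has dimension at least $i$. By (P), $\TS'=\TS$. Therefore
\[
2j\le N-1\le2i\le2j .
\]
So $N=2j+1$, the base $B$ is a point, and $W'=P$ has Picard number one. As $N/2>j$, Theorem~\ref{thm:bmsz} shows that $W'$ is toric.
\end{proof}

\begin{lemma}\label{lem:linear}
A good fiber $F$ is a translate of $\pi(L)$, where $\pi:(\CC^*)^{2j}\to\TS$ is an isogeny and $L$ is the intersection of $(\CC^*)^{2j}$ with an affine subspace. Moreover, $\pi$ is birational from $L$ onto its image.
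\end{lemma}

\begin{proof}
Take $W'$ from Lemma~\ref{lem:toric} and put $N=2j+1$. The homogeneous coordinate ring of $W'$ \cite{Cox} is $\CC[z_0,\dots,z_j]$. Grading it by the class group modulo torsion gives the variables positive weights $w_0\le\dots\le w_j$. The $D_a$ are defined by pairwise coprime homogeneous polynomials $f_a$, of positive degrees $b_1\le\dots\le b_N$. Ampleness says that
\begin{equation}\label{eq:ample}
b_1+\dots+b_N<2(w_0+\dots+w_j).
\end{equation}
Up to constants, the characters of $\TS$ are Laurent monomials of degree zero in the $f_a$. Both lattices have rank $2j$, so the characters have finite index among these monomials.

Suppose that $r+1\ge2$ of the $f_a$ involve only the same $i+1$ variables, where $i<j$. They give $r$ independent characters of transcendence degree at most $i$. Since $2j$ independent characters have transcendence degree $j$, we have $r<2j$, and \eqref{eq:P} applies. We conclude:
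\begin{quote}
$(*)$ For $1\le i<j$, at most $2i$ of the $f_a$ are polynomials in any given $i+1$ variables.
\end{quote}
By coprimality, at most one $f_a$ is a polynomial in $z_0$ alone. Hence $b_1\ge w_0$ and $b_2\ge w_1$. By $(*)$, we also have $b_{2i+2}\ge b_{2i+1}\ge w_{i+1}$ for $1\le i<j$. Substituting these bounds into \eqref{eq:ample} gives
\[
b_N<w_0+w_1 .
\]
So every monomial in every $f_a$ is a single variable or a power of $z_0$.

Group $z_1,\dots,z_j$ by weight. Each $f_a$ is a polynomial in $z_0$ and the variables of one group. If there were at least two groups, summing $(*)$ over them would give $N\le2j$. Therefore $w_1=\dots=w_j$. Every $f_a$ has this degree, except possibly one that is a multiple of a power of $z_0$.

Functions of degree zero may be evaluated on the slice $z_0=1$. There each $f_a$ becomes an affine function $\ell_a$ of $z_1,\dots,z_j$. Each character becomes a constant times $\prod\ell_a^{m_a}$ with $\sum m_a=0$. Indeed, if the exceptional $f_a$ occurs, then its $\ell_a$ is constant and its exponent can be adjusted. This identifies the character lattice of $\TS$ with a sublattice of finite index in $\{m\in\mathbb Z^N:\sum m_a=0\}$. We obtain the required isogeny $\pi$ from the torus of $\PP^{2j}$, and $L$ is the linear space parametrized by $(\ell_1:\dots:\ell_N)$.

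If $\pi$ were not birational on $L$, some nontrivial element of $\ker\pi$ would preserve $L$. The corresponding subspace of $\CC^N$ would be invariant under a nonscalar diagonal matrix, and so would split along its eigenspaces. Then $L$, and hence $F$, would be invariant under a one-dimensional subtorus. This contradicts (P).
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:plane}]
By Lemma~\ref{lem:good}, the points of $Z'$ with good fibers do not lie in a countable union of proper closed subsets. There are countably many isogenies, so a single $\pi$ serves in Lemma~\ref{lem:linear} for a Zariski dense set of fibers. Among these, choose a pair $F_1,F_2$ whose quotient map is birational, with corresponding linear spaces $L_1,L_2$. Then the composite
\[
L_1\times L_2\longrightarrow(\CC^*)^{2j}\overset{\pi}{\longrightarrow}\TS
\]
of their quotient map with $\pi$ is birational. So $\pi$ is an isomorphism.

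Extend the coordinates of $\pi^{-1}$ to characters $\chi$ of $\TT$. Translations only rescale these coordinates, so the affine span of $\chi(F)$ has dimension $j$ for a dense set of fibers $F$. This dimension is a constructible function on $Z'$, and therefore equals $j$ for the general fiber. Since $\chi(F)$ is closed of dimension $j$ in $(\CC^*)^{2j}$, condition 2 of Definition~\ref{def:step} holds.
\end{proof}

\end{document}
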